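# Optimal Shot Counts for Bayesian Optimization of Variational Ground State Energies using Spectral Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational quantum eigensolvers (VQEs) minimize an energy that is observed only through noisy measurements, or shots. Bayesian optimization with priors on surface topology (BOPT) saves shots empirically by learning a prior from cheap observations. We give a method of the same prior-plus-residual form and prove that its shot count is optimal among all black-box optimizers, including the leading constant, in two regimes. For $d$ rotation gates and single-shot variance $\sigma^2$, the worst-case cost of energy error $\varepsilon$ is $(1+o(1))\,\sigma^2 3^d d\ln d/\varepsilon^2$ as $d$ grows and the failure probability slowly vanishes. The lower bound covers every adaptive acquisition rule and exceeds the previously available one by a factor of order $d\ln d$. Near a landscape with a unique minimum and invertible Hessian $A$, the optimal error after $N$ shots is asymptotically $\sigma^2\big(\sum_i\sqrt{(A^{-1})_{ii}}\big)^2/(2N)$. In that regime, spending a fraction $\omega$ of the budget uniformly and the rest on a no-regret acquisition rule, which is the design of BOPT, is worse by a factor of at least $2\cdot3^{d-1}/(\omega d)$. All results are analytical.

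**Keywords:** Variational Quantum Eigensolver, Bayesian Optimization, Gaussian Processes, Shot Complexity

## 1. Introduction

Ground state energies underlie predictions of molecular structure and reactivity, and their exact classical computation becomes infeasible as molecules grow. The VQE [1] prepares a trial state $|\Psi(\theta)\rangle$ on a quantum processor and lets a classical routine minimize

$$f(\theta)=\langle\Psi(\theta)|\mathcal H|\Psi(\theta)\rangle .$$

Each value of $f$ must be estimated from shots, so the total shot count is the natural measure of cost.

Sorourifar et al. [2] proposed BOPT to reduce this cost. It fits a Gaussian process (GP) to uniformly placed low-shot observations and then runs Bayesian optimization on the residual with a periodic kernel. The evidence for it is numerical and experimental. Other methods use the trigonometric form of $f$ [3]. They include the VQE kernel [4], the shot control rule SubsCoRe [5], prior-informed shifts for single-coordinate updates [6], and reduced quantum kernels [7].

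Optimality results for variational circuits concern optimization near an optimum for particular Hamiltonians [8], one-dimensional Lipschitz landscapes [9], and the certification of single-gate updates [10]. For global optimization, the closest result is the linear bandit theory of Maiti, Xu and Jamieson [11]. Applied to $d$ rotation gates and failure probability $\delta$, it gives an upper bound of order $\sigma^23^d(d\ln d+\ln(1/\delta))/\varepsilon^2$. Their matching lower bound covers only non-adaptive designs. For adaptive methods such as Bayesian optimization, their general bound has order $\sigma^23^d\ln(1/\delta)/\varepsilon^2$. The gap matters because adaptivity does save logarithmic [12] and even polynomial [11] factors in other linear bandit problems. General kernel lower bounds [13] also leave logarithmic factors open, and $d\ln d$ is polylogarithmic in the dimension $3^d$.

In this work we analyze a *spectral prior with residual correction* (SPRC) and prove three things.

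1. **Worst-case optimality.** We close the gap above and identify the leading constant (Theorems 1 and 2, Corollary 1). The main step is a lower bound for arbitrary adaptive optimizers. At high accuracy it also holds for physical $\pm1$ outcomes (Proposition 1).
2. **Local optimality.** On regular landscapes SPRC has error $O(1/N)$. On an open dense set of landscapes, no optimizer has a better local constant (Theorems 3 and 4a).
3. **Separation.** The sampling design of BOPT loses a factor exponential in $d$ in this constant. The equidistant coordinate design of SubsCoRe loses a factor of at least $4/3$ (Theorem 4b,c).

Section 2 collects background, Section 3 defines the problem, and Section 4 describes the method. Section 5 contains the results and proofs, and Section 6 discusses their limits.

## 2. Background and Preliminaries

### 2.1 Variational Quantum Eigensolvers

Let $\Theta=(\mathbb R/2\pi\mathbb Z)^d$. Integrals and volumes on $\Theta$ refer to the uniform probability measure. Let $\mathcal V$ be the space of real trigonometric polynomials of degree at most $R\ge1$ in each variable. Its dimension is

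$$D=(2R+1)^d .$$

If each parameter drives one Pauli rotation, as in the hardware-efficient circuits of [2], then $f\in\mathcal V$ with $R=1$ [3]. A product of independently parameterized fermionic excitations gives $R=2$.

For $f\in\mathcal V$, the general parameter-shift rule [14] states that

$$\partial_if(\theta)=\sum_{j=1}^{2R}\gamma_jf(\theta+s_je_i),\qquad s_j=\frac{(2j-1)\pi}{2R},\qquad \gamma_j=\frac{(-1)^{j-1}}{4R\sin^2(s_j/2)},\tag{1}$$

with $\sum_j|\gamma_j|=R$. In particular, $\|\partial_if\|_\infty\le R\|f\|_\infty$.

### 2.2 Bayesian Optimization

We use the Dirichlet case of the VQE kernel [4, 5],

$$k(\theta,\theta')=\prod_{i=1}^dk_1(\theta_i-\theta_i'),\qquad k_1(x)=\frac1{2R+1}\sum_{|j|\le R}e^{\mathrm ijx}.$$

Let $\phi(\theta)\in\mathbb R^D$ be the tensor product over $i$ of the vectors $(2R+1)^{-1/2}(1,\sqrt2\cos j\theta_i,\sqrt2\sin j\theta_i)_{1\le j\le R}$. Every $f\in\mathcal V$ has the form $w\cdot\phi$, and

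$$\phi(\theta)\cdot\phi(\theta')=k(\theta,\theta'),\qquad|\phi(\theta)|=1,\qquad\int\phi\phi^\top d\theta=I/D.\tag{2}$$

We need two estimates. The first is an inequality of Kahane–Salem–Zygmund type [15], with constants kept. A random variable $X$ is $v$-sub-Gaussian if $\mathbb Ee^{tX}\le e^{t^2v^2/2}$ for all real $t$. Put

$$\ell=1+\ln d,\qquad m=\lceil\pi R\sqrt{d\ell}\,\rceil,\qquad\alpha=\big(1-1/(2\ell)\big)^{-1}.$$

**Lemma 1.** *Let $q$ be a random element of $\mathcal V$ such that every $q(\theta)$ is $v$-sub-Gaussian. With probability at least $1-\delta$,*

$$\|q\|_\infty\le\alpha v\sqrt{2\ln(2m^d/\delta)}.$$

*Proof.* Let $I_i$ denote piecewise linear interpolation in coordinate $i$ at $m$ equally spaced points. It is a contraction in the supremum norm, and

$$\|q-I_iq\|_\infty\le\tfrac18(2\pi/m)^2R^2\|q\|_\infty\le\|q\|_\infty/(2d\ell).$$

Telescoping gives $\|q-I_1\cdots I_dq\|_\infty\le\|q\|_\infty/(2\ell)$. Hence $\|q\|_\infty$ is at most $\alpha$ times the maximum of $|q|$ over $m^d$ points. A union bound completes the proof. ∎

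The second estimate says that a fixed vector correlates with very few feature vectors.

**Lemma 2.** *For $|u|\le1$, $s>0$ and every integer $p\ge1$,*

$$\operatorname{vol}\{a:|u\cdot\phi(a)|\ge s\}\le s^{-2p}(4/p)^{d/2}.$$

*Proof.* Put $g=u\cdot\phi$ and $M=\int g^{2p}=\langle u^{\otimes p},\int g^p\phi^{\otimes p}\rangle$. By Cauchy–Schwarz and $2|xy|\le x^2+y^2$,

$$M^2\le\iint g(a)^pg(a')^pk(a,a')^p\,da\,da'\le M\Big(\int|k_1|^p\Big)^d .$$

For $|x|\le\pi$, pairing adjacent terms of $k_1$ gives

$$|k_1(x)|\le\frac{1+2R\cos(x/2)}{2R+1}\le1-\tfrac13\sin^2(x/2)\le e^{-x^2/(3\pi^2)}.$$

Thus $\int|k_1|^p\le\sqrt{3\pi/(4p)}\le2/\sqrt p$, and Markov's inequality applies. ∎

## 3. Problem Formulation

A shot at $\theta_t$ returns

$$y_t=f(\theta_t)+\epsilon_t,\qquad\epsilon_t\sim\mathcal N(0,\sigma^2)\text{ independently}.\tag{3}$$

Averaging shots at one point gives the shot noise model of [2]. Our upper bounds require only that each fresh shot have $\sigma$-sub-Gaussian noise. They therefore cover all outcomes in $[-\sigma,\sigma]$.

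An optimizer knows $d$, $R$ and $\sigma$, and learns about $f\in\mathcal V$ only from the outcomes. It may randomize, choose each shot adaptively, and use unlimited classical computation. This includes every choice of kernel, acquisition function and shot schedule that is not derived from the hidden circuit or Hamiltonian. The error of its output is

$$\Delta=f(\hat\theta)-\min f .$$

The **worst-case shot count** $N^\star(\varepsilon,\delta)$ is the smallest budget with which some optimizer achieves $\Pr(\Delta\le\varepsilon)\ge1-\delta$ for every $f\in\mathcal V$.

For a family of optimizers indexed by the budget $N$, the **local constant** at $f$ is

$$\mathcal C(f)=\lim_{r\downarrow0}\ \liminf_{N\to\infty}\ \sup_{f'\in\mathcal V,\ \|f'-f\|_\infty\le r}N\,\mathbb E_{f'}\Delta .$$

It measures the coefficient of $1/\varepsilon$ in the cost of a small expected error $\varepsilon$. The supremum rules out optimizers that merely guess the answer for $f$.

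Call $f$ *regular* if its global minimizers form finitely many disjoint compact smooth submanifolds without boundary, and at each minimizer the kernel of the Hessian is the tangent space. This permits symmetries and redundant parameters.

Call $f$ *nondegenerate* if it has a single global minimizer and the Hessian there is invertible. Such landscapes form an open set. They are also dense: if $\theta^\star$ minimizes $f$, then $f-t\,k(\cdot,\theta^\star)$ is nondegenerate for every $t>0$.

**Remark.** Hardware noise channels that do not depend on $\theta$ keep the device energy in $\mathcal V$, so the upper bounds apply to that energy. Suppose it equals $c_1f+c_2+r(\theta)$ with $c_1>0$, as suggested by the nearly linear simulator bias in [2]. An error $\varepsilon$ on the device then gives an error of at most $(\varepsilon+\max r-\min r)/c_1$ for $f$.

## 4. Methods

### 4.1 Spectral Prior

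Let $\mathcal G$ be the product grid with $2R+1$ equally spaced points on each axis. Spend $S$ shots at each of its $D$ points, let $\bar y_g$ be the averages, and set

$$\tilde f(\theta)=\sum_{g\in\mathcal G}\bar y_g\,k(\theta,g).\tag{4}$$

Since $k(g,g')=0$ for distinct grid points, the vectors $\phi(g)$ form an orthonormal basis. Consequently,

$$f=\sum_gf(g)k(\cdot,g),\qquad\sum_gk(\theta,g)^2=1.\tag{5}$$

Up to a positive factor, $\tilde f$ is the posterior mean of a zero-mean GP with kernel $k$. It needs neither a matrix inverse nor a sparse approximation. Fourier reconstruction on such grids is standard [5, 16].

### 4.2 Residual Correction

As in BOPT, the remaining shots measure the residual $f-\tilde f$. We use them only for its gradient at the minimizer of $\tilde f$, where that gradient equals $\nabla f$. Coordinates receive shots according to the inverse curvature of the prior.

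**Algorithm 1 (SPRC).** *Input:* budgets $N_1\ge D$ and $N_2\ge0$.

1. Construct (4) with $S=\lfloor N_1/D\rfloor$ and take $\theta_1\in\arg\min\tilde f$. If $N_2=0$, return $\theta_1$.
2. Put $\lambda=N_2^{-1/6}$. Obtain $B$ from $\nabla^2\tilde f(\theta_1)$ by inverting the eigenvalues above $\lambda$ and setting the others to zero.
3. Put $p_i=(\sqrt{B_{ii}}+\lambda)/\sum_j(\sqrt{B_{jj}}+\lambda)$.
4. Spend $\lfloor N_2p_i|\gamma_j|/R\rfloor$ shots at $\theta_1+s_je_i$ for each $i,j$, and form the gradient estimate $\hat g$ from (1). If one of these counts is zero, return $\theta_1$ instead.
5. Put $\theta_2=\theta_1-B\hat g$. Return $\theta_2$ if $\tilde f(\theta_2)\le\tilde f(\theta_1)+\sigma/\sqrt S$, and $\theta_1$ otherwise.

## 5. Results and Discussion

### 5.1 Worst-Case Shot Count

**Theorem 1.** *For every $f\in\mathcal V$ and every $N_2$, with probability at least $1-\delta$ the output of SPRC satisfies $\Delta\le\sigma K/\sqrt S$, where*

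$$K=1+\sqrt{2\ln(2/\delta)}+\alpha\sqrt{2\ln(4m^d/\delta)}.$$

*In particular, $N^\star(\varepsilon,\delta)\le D\lceil\sigma^2K^2/\varepsilon^2\rceil$.*

*Proof.* By (5), every value of $e=\tilde f-f$ is $\sigma/\sqrt S$-sub-Gaussian. Fix a minimizer $\theta^\star$ of $f$. The output satisfies $\tilde f(\hat\theta)\le\tilde f(\theta^\star)+\sigma/\sqrt S$, so

$$\Delta\le\sigma/\sqrt S+e(\theta^\star)+\|e\|_\infty .$$

Bound the last two terms by the sub-Gaussian tail and Lemma 1, each with failure probability $\delta/2$. ∎

The next theorem shows that adaptive acquisition cannot improve the leading term.

**Theorem 2.** *There is a constant $C_R$ such that, for all $d\ge3$, $\varepsilon>0$ and $\delta\in(0,1)$,*

$$N^\star(\varepsilon,\delta)\ge\Big(1-\delta-C_R\frac{\ln\ln d}{\ln d}\Big)\frac{\sigma^2D\,d\ln d}{\varepsilon^2}.$$

We hide a well at a random location and add a faint Gaussian background. The background limits the information available in any one direction of feature space. We then show that the evidence about the location stays spread evenly over all directions, so the optimizer cannot aim its shots. Planted signals with random backgrounds appear in [17, 18], and truncated second moments are standard in detection problems [19]. Steps 3 and 4 are what make these tools yield the factor $d\ln d$ under adaptive sampling.

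*Proof.* Implicit constants depend only on $R$. We may assume that $d$ is large, since otherwise a large $C_R$ makes the claim trivial. Set

$$h=\frac{\varepsilon}{1-d^{-1/2}},\qquad\kappa=d^3,\qquad\tau^2=h^2/\kappa,\qquad\eta=d^{-6},\qquad s=d^{-10}.$$

Let $\beta$ be the bound of Lemma 2 for this $s$ and $p=\lceil d/\ln d\rceil$. Then $\ln(1/\beta)\ge\frac d2(\ln d-\ln\ln d)-O(d)$. Put

$$T=d\ln d-d\ln\ln d-C_0d,\qquad\Lambda=e^{T/2+d},\qquad n_b=1+\lfloor4\kappa T/\eta^2\rfloor .$$

Since $D=e^{O(d)}$ and $n_b$ is polynomial in $d$, we can choose $C_0=C_0(R)$ so that, for large $d$, both $T\ge d$ and

$$\Lambda Dn_b\beta\le e^{-d}.\tag{6}$$

Draw $a$ uniformly from $\Theta$ and $\xi\sim\mathcal N(0,I_D)$ independently, and let

$$f=w\cdot\phi,\qquad w=-h\phi(a)+\tau\xi.\tag{7}$$

Fix an optimizer, and assume without loss of generality that it uses exactly $N$ shots. Let $P_a$ be the law of its transcript, including its random seed, given $a$ and averaged over $\xi$. Let $P_0$ be the corresponding law for $w=\tau\xi$.

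*Step 1: the likelihood ratio.* Write $\phi_t=\phi(\theta_t)$. Under $P_0$, the posterior of $w$ after $t$ shots is $\mathcal N(\bar w_t,\Sigma_t)$, where

$$\Sigma_t^{-1}=\tau^{-2}I+\sigma^{-2}\sum_{r\le t}\phi_r\phi_r^\top .$$

Under $P_a$, the covariance is the same and the mean is $\bar w_t-h\tau^{-2}\Sigma_t\phi(a)$. Define

$$\nu_t=\sigma^2+\phi_t^\top\Sigma_{t-1}\phi_t,\qquad z_t=\frac{\phi_t\cdot\bar w_{t-1}-y_t}{\sqrt{\nu_t}},\qquad c_t=\frac{h\,\Sigma_{t-1}\phi_t}{\tau^2\sqrt{\nu_t}}.$$

The vector $c_t$ is determined before $y_t$ is seen. Given the past, $z_t$ has law $\mathcal N(0,1)$ under $P_0$ and $\mathcal N(c_t\cdot\phi(a),1)$ under $P_a$. The likelihood ratio at time $t$ is therefore

$$L_t(a)=\exp\Big(\sum_{r\le t}(c_r\cdot\phi(a))z_r-\tfrac12V_t(a)\Big),$$

where $V_t(a)=\phi(a)^\top W_t\phi(a)$ and $W_t=\sum_{r\le t}c_rc_r^\top$.

The Sherman–Morrison formula gives $W_t=h^2\tau^{-4}(\tau^2I-\Sigma_t)$. Also $|c_t|\le h/\sigma$. Hence, on every transcript,

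$$0\preceq W_t\preceq\kappa I,\qquad\operatorname{tr}W_N\le h^2N/\sigma^2.\tag{8}$$

*Step 2: stopping and truncation.* Let $t_a=\max\{t\le N:V_t(a)\le T\}$. This is a stopping time because $V_{t+1}(a)$ is known at time $t$. Put

$$\bar L(a)=L_{t_a}(a)\,\mathbf 1\{L_{t_a}(a)\le\Lambda\}.$$

Under $P_a$, the quantity $\ln L_{t_a}(a)-V_{t_a}(a)/2$ is a sum of conditionally centered Gaussian increments with total conditional variance at most $T$. It is therefore $\sqrt T$-sub-Gaussian, and

$$1-\mathbb E_0\bar L(a)=P_a\big(L_{t_a}(a)>\Lambda\big)\le e^{-d^2/(2T)}\le e^{-d/(2\ln d)}=:\zeta.\tag{9}$$

*Step 3: few pairs of locations interact.* Let

$$X(a,a')=\phi(a')^\top W_{\min(t_a,t_{a'})}\phi(a).$$

We claim that, for every transcript and every $a$,

$$\operatorname{vol}\{a':X(a,a')>\eta\}\le n_b\beta.\tag{10}$$

Put $u_t=W_t\phi(a)$. For $r\le t$, we have $0\preceq W_t-W_r\preceq\kappa I$, so

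$$|u_t|\le\kappa,\qquad|u_t-u_r|^2\le\kappa\big(V_t(a)-V_r(a)\big).$$

Sort the times $t\le t_a$ by the value of $V_t(a)\in[0,T]$ into at most $n_b$ bins of width $\eta^2/(4\kappa)$. Choose one representative $u_r$ for each nonempty bin. Every $u_t$ with $t\le t_a$ lies within $\eta/2$ of a representative.

Thus $X(a,a')>\eta$ implies $|(u_r/\kappa)\cdot\phi(a')|\ge\eta/(2\kappa)\ge s$ for some representative. Lemma 2 now gives (10).

*Step 4: the evidence is nearly isotropic.* Define

$$G=D\int\bar L(a)\,\phi(a)\phi(a)^\top da .$$

By (2), $d\Pi=D\,k(a,a')^2\,da\,da'$ is a probability measure with uniform marginals and density at most $D$. Moreover,

$$\frac1D\|G-I\|_F^2=\int(\bar L(a)-1)(\bar L(a')-1)\,d\Pi.\tag{11}$$

The product $L_{t_a}(a)L_{t_{a'}}(a')e^{-X(a,a')}$ equals $\exp(\sum_tb_tz_t-\frac12\sum_tb_t^2)$, with predictable coefficients

$$b_t=c_t\cdot\phi(a)\,\mathbf 1\{t\le t_a\}+c_t\cdot\phi(a')\,\mathbf 1\{t\le t_{a'}\}.$$

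Its $P_0$-mean is one, so $\mathbb E_0[\bar L(a)\bar L(a')\mathbf 1\{X\le\eta\}]\le e^\eta$. For the remaining pairs, $\bar L(a')\le\Lambda$ together with (10) and (6) gives

$$\mathbb E_0\int\bar L(a)\bar L(a')\mathbf 1\{X>\eta\}\,d\Pi\le\Lambda Dn_b\beta\int\mathbb E_0\bar L(a)\,da\le e^{-d}.$$

Inserting these bounds and (9) in (11) yields

$$\frac1D\,\mathbb E_0\|G-I\|_F^2\le e^\eta-1+e^{-d}+2\zeta\le4\eta.\tag{12}$$

*Step 5: conclusion.* The event $\{V_N(a)>T\}=\{t_a<N\}$ is determined at time $t_a$. Changing measure at that time and using (9),

$$\int P_a(V_N(a)>T)\,da\le\zeta+\frac1T\,\mathbb E_0\int\bar L(a)V_N(a)\,da=\zeta+\frac{\mathbb E_0\operatorname{tr}(GW_N)}{DT}.$$

By (8), $\|W_N\|_F\le\kappa\sqrt D$. With (12), this gives $\mathbb E_0\operatorname{tr}((G-I)W_N)\le2\kappa\sqrt\eta\,D=2D$. Therefore

$$\int P_a(V_N(a)>T)\,da\le\frac{h^2N}{\sigma^2DT}+\frac2T+\zeta.\tag{13}$$

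On the complementary event, $t_a=N$. By (9) and Lemma 2 with $u=\phi(\hat\theta)$,

$$\int P_a\big(V_N(a)\le T,\ k(\hat\theta,a)\ge s\big)\,da\le\zeta+\Lambda\beta\le\zeta+e^{-d}.\tag{14}$$

Finally, Lemma 1 gives $\|\tau\xi\cdot\phi\|_\infty=O(h\sqrt{\ln d}/d)$ except with probability $e^{-d}$. When this bound holds and $k(\hat\theta,a)<s$,

$$\Delta\ge f(\hat\theta)-f(a)\ge h\big(1-s-O(\sqrt{\ln d}/d)\big)>\varepsilon .$$

Combining this with (13) and (14), every optimizer satisfies

$$\Pr(\Delta\le\varepsilon)\le\frac{h^2N}{\sigma^2DT}+O(1/d)\tag{15}$$

under the prior (7). Requiring the left side to be at least $1-\delta$ and substituting $h$ and $T$ proves the theorem. ∎

The proof uses that $\beta$ is far smaller than $1/D$. This fails for $D$ independent arms, where adaptive elimination does remove the logarithmic factor [12].

**Corollary 1.** *Fix $R$ and let $\varepsilon\le\sigma$. For all $d\ge1$ and $\delta\le1/10$, up to factors depending only on $R$,*

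$$N^\star(\varepsilon,\delta)\asymp\frac{\sigma^2D}{\varepsilon^2}\Big(d\ln(ed)+\ln\frac1\delta\Big).$$

*If $d\to\infty$ and $\delta\to0$ with $\ln(1/\delta)=o(d\ln d)$, then*

$$N^\star(\varepsilon,\delta)=(1+o(1))\,\frac{\sigma^2(2R+1)^d\,d\ln d}{\varepsilon^2},$$

*and SPRC attains this value.*

*Proof.* In the stated limit, $\alpha\to1$ and $2\ln m=(1+o(1))\ln d$, so $K^2=(1+o(1))d\ln d$. The second claim follows from Theorems 1 and 2.

The first claim also needs the known lower bound of order $\sigma^2D\ln(1/\delta)/\varepsilon^2$ [11], which covers bounded $d$ as well. For completeness, draw $a$ uniformly and compare $f=0$ with $f=-11\varepsilon k(\cdot,a)$. The event $k(\hat\theta,a)\ge0.9$ has probability at most $1/(0.81D)<0.42$ in the first case and at least $1-\delta$ in the second. By (2), the relative entropy of the first joint law of $a$ and the transcript with respect to the second is $121\varepsilon^2N/(2\sigma^2D)$. By data processing, this is at least $0.58\ln(1/\delta)-\ln2\ge\frac14\ln(1/\delta)$. ∎

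### 5.2 Physical Measurements

At high accuracy, the lower bound does not depend on Gaussian noise or on unphysical landscapes. Take

$$|\Psi(\theta)\rangle=\bigotimes_iR_y(\theta_i)|0\rangle,\qquad\mathcal H=\sum_{P\in\{I,X,Z\}^{\otimes d}}H_PP,\qquad\sum_P|H_P|\le1 .$$

As in the oracle of [8], a shot measures $P$ with probability $|H_P|$ and reports only the outcome multiplied by the sign of $H_P$. With the remaining probability it reports a fair sign. The result is $\pm1$ with mean $f(\theta)$, so Theorem 1 applies with $\sigma=1$.

**Proposition 1.** *For $\varepsilon\le3^{-d}$, the bound of Theorem 2 holds in this model with $R=\sigma=1$, after enlarging $C_1$.*

*Proof.* Assume that $d$ is large and $N\le Dd\ln d/\varepsilon^2$. Under (7), $\|f\|_\infty\le2h$ except with probability $e^{-d}$, and then $|w|\le2h\sqrt D$ by (2). On qubit $i$, $\langle Z\rangle=\cos\theta_i$ and $\langle X\rangle=\sin\theta_i$. Thus $f$ is the energy of a Hamiltonian of the stated form, since Cauchy–Schwarz gives

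$$\sum_P|H_P|\le(5/3)^{d/2}|w|\le2h\,5^{d/2}\le1 .$$

We simulate binary shots using model (3) with $\sigma^2=d$. Each $y_t/d$ is an increment, over time $1/d$, of a Brownian motion with drift $f(\theta)$. Fill in the path with Brownian bridges, whose law does not depend on the drift, and report the side through which it first leaves $(-1,1)$. The reported sign has mean $\tanh f(\theta)$. The exit time has mean $\tanh f(\theta)/f(\theta)\le1$ and uniformly bounded variance.

By Chebyshev's inequality, $N$ simulated shots use at most $N'=d(N+d\sqrt N)+N$ Gaussian shots, except with probability $O(d^{-2})$. Abort if this budget is exceeded.

Signs with means $f(\theta)$ and $\tanh f(\theta)$ have relative entropy $O(h^6)$. The total relative entropy is $O(Dd\ln d\,\varepsilon^4)$, which is exponentially small. By Pinsker's inequality, the simulation changes the success probability by $O(1/d)$ overall. Now apply (15) with $N'/\sigma^2=N+O(D\ln d/\varepsilon^2)$. ∎

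### 5.3 Convergence on a Fixed Landscape

From here on, $d$ is fixed and the budget grows. For regular $f$, define

$$\Gamma(f)=\max_{\theta^\star\in\arg\min f}R\sum_{i=1}^d\sqrt{(A^+)_{ii}},\qquad A=\nabla^2f(\theta^\star),$$

where $A^+$ is the pseudoinverse.

**Theorem 3.** *Let $f$ be regular and $N_2^{3/4}\le N_1\le N_2$. As $N_2\to\infty$, SPRC satisfies*

$$\mathbb E\Delta\le\frac{\sigma^2\Gamma(f)^2+o(1)}{2N_2}.$$

*If $f$ is nondegenerate, the bound holds uniformly on a neighborhood of $f$.*

*Proof.* Write $n=N_2$ and $\rho=n^{-1/3}$. Constants may depend on $f$, $d$, $R$ and $\sigma$. By regularity and compactness, there is $\mu>0$ such that

$$f(\theta)-\min f\ge\tfrac\mu2\operatorname{dist}(\theta,\arg\min f)^2$$

and all nonzero Hessian eigenvalues at minimizers are at least $\mu$.

All grid averages are accurate to within $\rho$, except with probability $O(e^{-cn^{1/12}})$. Since $\Delta$ is bounded, that exception contributes $o(1/n)$. Condition on accurate grid data. Then $e=\tilde f-f$ and its first two derivatives are $O(\rho)$.

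Let $\theta^\star$ be a minimizer nearest to $\theta_1$, with Hessian $A$, and put $x=\theta_1-\theta^\star$. Since $\theta_1$ minimizes $\tilde f$,

$$\tfrac\mu2|x|^2\le e(\theta^\star)-e(\theta_1)=O(\rho|x|).$$

Thus $|x|=O(\rho)$ and $\nabla^2\tilde f(\theta_1)=A+O(\rho)$. Because $\rho\ll\lambda\ll\mu$, the threshold separates the two groups of eigenvalues, and $B=A^++O(\rho)$. The vector $x$ is normal to the manifold of minimizers, so $A^+Ax=x$.

Write $\hat g=\nabla f(\theta_1)+Z=Ax+O(\rho^2)+Z$. The coordinates of $Z$ are independent and centered. By (1) and $p_i\ge c\lambda$, the squared sub-Gaussian parameter of $Z_i$ is at most

$$(1+o(1))\frac{\sigma^2R^2}{np_i}=O(n^{-5/6}).$$

We obtain $\theta_2-\theta^\star=-BZ+O(\rho^2)$, where the remainder does not depend on $Z$. Taylor's theorem gives

$$\mathbb Ef(\theta_2)-\min f=\tfrac12\sum_i(BAB)_{ii}\operatorname{Var}Z_i+O(n^{-5/4}).$$

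Since $BAB=B+O(\rho)$ and $\rho/p_i\to0$,

$$\sum_i\frac{(BAB)_{ii}}{p_i}\le\Big(\sum_i(\sqrt{B_{ii}}+\lambda)\Big)^2+o(1)\le\frac{\Gamma(f)^2}{R^2}+o(1).$$

This proves the bound for $\theta_2$.

It remains to check the acceptance test. We have $|Z|\le\rho$ except with probability $O(e^{-cn^{1/6}})$. When $|Z|\le\rho$, the identity $\nabla\tilde f(\theta_1)=0$ gives $\tilde f(\theta_2)-\tilde f(\theta_1)=O(n^{-2/3})$. This is eventually below $\sigma/\sqrt S$ because $S\le n$, so $\theta_2$ is accepted.

Landscapes near a nondegenerate $f$ share a value of $\mu$ and bounds on their derivatives. This gives uniformity. ∎

With $N_1=\lceil N^{3/4}\rceil$ and $N_2=N-N_1$, continuity of $\Gamma$ shows that SPRC has local constant at most

$$\mathcal C^\star(f):=\sigma^2\Gamma(f)^2/2$$

at every nondegenerate $f$. The even split $N_1=N_2$ is within a factor of two of both this value and the worst-case optimum.

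### 5.4 Comparison with Other Optimizers

**Theorem 4.** *Let $f$ be nondegenerate, with minimizer $\theta^\star$ and Hessian $A$. The hypotheses in (b) and (c) are to hold uniformly on a neighborhood of $f$.*

*(a) Every family of optimizers has $\mathcal C(f)\ge\mathcal C^\star(f)$. Hence SPRC is exactly optimal.*

*(b) Suppose a fraction $\omega\in(0,1]$ of the shots is taken at uniformly distributed parameters, and the other shots have expected cumulative regret $\mathbb E\sum_t(f(\theta_t)-\min f)=o(N)$. Then, however the data are processed,*

$$\mathcal C(f)\ge\frac{\sigma^2R(R+1)D\operatorname{tr}A^{-1}}{6\omega}\ge\frac{(R+1)D}{3R\,\omega d}\,\mathcal C^\star(f).$$

*(c) Suppose $R=1$ and every shot is taken at a pivot or at a pivot shifted by $\pm2\pi/3$ along one axis. If the expected distance from pivot to minimizer, averaged over the shots, tends to zero, then $\mathcal C(f)\ge\frac43\mathcal C^\star(f)$.*

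Yu et al. [20] obtained the related constant $\frac12(\operatorname{tr}A^{-1/2})^2$ for quadratics on a ball. Optimal shifts for a single coordinate are studied in [6, 21]. Ai et al. [10] control joint queries through orthogonal perturbations with a bounded sum of squares. To reach the exact constant for a general Hessian, we use a bounded family whose directions are aligned with $A^{-1/2}$. The tension between low regret and accurate optimization behind (b) goes back at least to Shamir [22].

*Proof.* We first derive a general bound by the van Trees argument [23]. Let $F\in\mathcal V^d$ have Jacobian $J$ at $\theta^\star$, and put $f_u=f+u\cdot F$. Suppose that

$$\lim_{r\downarrow0}\limsup_{N\to\infty}\sup_{|u|\le r}\frac1N\,\mathbb E_u\sum_t|F(\theta_t)|^2\le b.\tag{16}$$

We claim that

$$\mathcal C(f)\ge\frac{\sigma^2\big(\operatorname{tr}(A^{-1/2}J^\top)\big)^2}{2b}.\tag{17}$$

For small $u$, the implicit function theorem gives a unique minimizer $\theta^\star(u)$, with derivative $-A^{-1}J^\top$ at $u=0$. In local coordinates put $\psi(u)=A^{1/2}\theta^\star(u)$.

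Fix $\eta\in(0,1)$ and a ball about $\theta^\star$ on which $\nabla^2f_u\succeq(1-\eta)A$ for small $u$. Outside this ball the error is bounded away from zero. Let $\hat\psi=A^{1/2}\hat\theta$ if $\hat\theta$ is in the ball, and $\hat\psi=A^{1/2}\theta^\star$ otherwise. For small $r$ and $|u|\le r$,

$$\Delta\ge\tfrac12(1-\eta)|\hat\psi-\psi(u)|^2 .$$

Give $u$ a smooth prior density supported in $|u|<r$ with finite Fisher information. Let $U$ be the gradient in $u$ of the joint log density of $u$ and the transcript. Integration by parts and orthogonality of the score increments give, respectively,

$$\mathbb E[(\hat\psi-\psi)\cdot U]=\mathbb E\operatorname{div}\psi,\qquad\mathbb E|U|^2=\sigma^{-2}\,\mathbb E\sum_t|F(\theta_t)|^2+O_r(1).$$

By Cauchy–Schwarz, $\mathbb E|\hat\psi-\psi|^2\ge(\mathbb E\operatorname{div}\psi)^2/\mathbb E|U|^2$. Letting $N\to\infty$, then $r\to0$, then $\eta\to0$ proves (17).

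*(a)* Put $v_i=A^{-1/2}e_i/|A^{-1/2}e_i|$. Add a unit vector $e_0$ orthogonal to $\mathbb R^d$, and let $Q_i(x)$ be the rotation through angle $x$ from $e_0$ towards $v_i$. Define $F(\theta^\star+x)$ as the projection onto $\mathbb R^d$ of

$$Q_d(Rx_d)\cdots Q_1(Rx_1)e_0 .$$

Then $F\in\mathcal V^d$, $|F|\le1$ everywhere, and $Je_i=Rv_i$. So (16) holds with $b=1$ for every optimizer, and

$$\operatorname{tr}(A^{-1/2}J^\top)=R\sum_i|A^{-1/2}e_i|=\Gamma(f).$$

*(b)* Put $\chi=-k_1''(0)=R(R+1)/3$ and $F(\theta)=A^{-1/2}\nabla_ak(\theta,a)|_{a=\theta^\star}$. Then $F(\theta^\star)=0$ and $J=\chi A^{-1/2}$. By (2),

$$\int|F|^2=\chi\operatorname{tr}A^{-1}/D .$$

Quadratic growth of $f$ gives

$$|F(\theta)|^2\le C\big(f(\theta)-\min f\big)\le C\big(f_u(\theta)-\min f_u\big)+C'|u|.$$

The shots with sublinear regret therefore contribute nothing to (16), and we may take $b=\omega\chi\operatorname{tr}A^{-1}/D$. Now (17) is the first inequality. The second follows from $\Gamma(f)^2\le R^2d\operatorname{tr}A^{-1}$.

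*(c)* The function $F$ from (a) satisfies $|F(\theta^\star+xe_i)|^2=\sin^2x$. This is at most $3/4$ for $x\in\{0,\pm2\pi/3\}$. Since $|F|^2$ is Lipschitz, (16) holds with $b=3/4$. ∎

Part (b) describes the design of BOPT when its two budgets grow in proportion. Sublinear regret is the standard guarantee for the confidence-bound acquisition that BOPT uses [24]. It is a hypothesis here, and we do not verify it for the particular tuning in [2].

For the dimension and budget split of the hardware study in [2], namely $d=8$ and $\omega=1/6$, the factor in (b) exceeds $3000$. The loss has two sources. Uniform shots spread their information over $3^d$ Fourier modes, while shots near the minimum say little about its displacement. A better surrogate model cannot recover it.

## 6. Conclusions and Future Work

We have determined the black-box shot cost of global VQE optimization, with its leading constant, both in the worst case and locally at nondegenerate landscapes. A Fourier prior followed by one curvature-weighted residual step attains each limit under the corresponding budget split. In the worst case, no acquisition function improves on the grid to leading order. Locally, uniform initialization followed by no-regret acquisition is worse by a factor exponential in $d$.

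The guarantees have limits. Theorem 1 and the first part of Corollary 1 hold at finite sizes, but the sharp worst-case constant is approached slowly in $d$. Theorems 3 and 4 are asymptotic in the budget and do not rank the methods at the budgets tested in [2]. We report no experiments. We also count only shots, and storing and minimizing the prior has exponential classical cost.

Three questions remain. The first is whether Proposition 1 extends to accuracies that are not exponentially small. The second is the exact local constant when the shot variance depends on $\theta$. The third is which information about the circuit or the molecule allows a cheaper prior. Theorem 2 shows that any guarantee below $3^d d\ln d$ must use such information.
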